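\documentclass[10pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Edge-chromatic 3-critical graphs as expansions of subgraphs of snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Shan proved that every nontrivial $3$-critical graph arises either from smaller ones by one of three operations, or from a snark by deleting at most one vertex and some independent edges. We strengthen this to a necessary and sufficient condition that uses one operation, applied once: the nontrivial $3$-critical graphs are exactly the suitable vertex expansions of $3$-critical graphs of the second kind, and the graph being expanded is unique. Chen and Shan conjectured that a nontrivial $3$-critical graph not produced by their operations has three or four vertices of degree $2$. We disprove this for both parities of the order, by constructing cyclically $4$-edge-connected $3$-critical graphs with exactly $t$ vertices of degree $2$ for every $t\ge5$. We also show that recognizing $3$-critical graphs is DP-complete, and that the second conjecture of Chen and Shan, on minors, is equivalent to Gr\"otzsch's conjecture.
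\end{abstract}

\section{Introduction}\label{sec:intro}

By Vizing's theorem~\cite{Vizing}, the edges of a simple graph of maximum degree $3$ can be properly colored with four colors. Deciding whether three suffice is NP-complete~\cite{Holyer}. In this paper a \emph{coloring} is a proper edge coloring with the colors $1,2,3$, and a graph that has one is \emph{colorable}. A connected subcubic graph is \emph{$3$-critical} if it is not colorable but becomes colorable when any edge is deleted. It is \emph{trivial} if it has an \emph{overfull} subgraph, that is, a subgraph $H$ with more than $3\lfloor |V(H)|/2\rfloor$ edges, and \emph{nontrivial} otherwise.

The smallest nontrivial $3$-critical graph is the Petersen graph minus a vertex~\cite{Jakobsen}, denoted by $P^*$. Goldberg~\cite{Goldberg} found the first examples of even order, and further ones appear in~\cite{BV}. A \emph{snark} is a triangle-free cubic graph that is not colorable and is \emph{cyclically $4$-edge-connected}, meaning that deleting at most three edges never leaves two components with cycles. Chen and Shan recently related these two classes of graphs.

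\begin{thm}[{\cite[Theorem 1.1]{CS}}]\label{thm:CS}
Each nontrivial $3$-critical graph arises from smaller $3$-critical graphs by a vertex-blowup, a Haj\'os-join or a Meredith-type extension, or arises from a snark by deleting at most one vertex and some independent edges.
\end{thm}

Here a \emph{vertex-blowup} replaces a vertex by a triangle. A \emph{Meredith-type extension} replaces a vertex of degree $3$ by a connected graph with three vertices of degree $2$ and all others of degree $3$. A \emph{Haj\'os-join} of $G_1$ and $G_2$ deletes edges $u_iv_i\in E(G_i)$, identifies $u_1$ with $u_2$, and adds $v_1v_2$.

Our main result replaces these operations by a single one. We supply each vertex of degree less than $3$ with \emph{dangling edges}, which have only one end, so that it meets exactly three edges. Dangling edges do not count towards degrees and do not affect colorability. The \emph{deficiency} of a subcubic graph is its number of dangling edges.

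\textbf{Expansion.} Let $G_0$ be a subcubic graph with minimum degree at least $2$. Replace each vertex $v$ by a connected subcubic graph $H_v$ of deficiency $3$, possibly a single vertex, and identify the three edges at $v$ with the three dangling edges of $H_v$. The resulting graph is an \emph{expansion} of $G_0$. We say that $H_v$ \emph{fits} if it is colorable and, for every $e\in E(H_v)$, some assignment of colors to the three edges at $v$ extends both to $H_v-e$ and to $G_0-v$.

\begin{thm}\label{thm:main}
A graph $G$ is a nontrivial $3$-critical graph if and only if it is an expansion of a graph $G_0$ such that
\begin{enumerate}[(a)]
\item $G_0$ is $3$-critical and is obtained from a snark by deleting at most one vertex and a possibly empty set of independent edges, and
\item $H_v$ fits for every $v\in V(G_0)$.
\end{enumerate}
Moreover, $G$ determines $G_0$ up to isomorphism.
\end{thm}

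Vertex-blowups and Meredith-type extensions are expansions at one vertex. So is a Haj\'os-join with a trivial graph $G_2$, which replaces $u_1$ by $G_2-u_2v_2$. Theorem~\ref{thm:main} shows that the remaining operation, the Haj\'os-join of two nontrivial graphs, is never needed. Thus one snark accounts for the whole of $G$. The main new ingredient is Lemma~\ref{lem:completion}, which extends \cite[Lemma~3.1]{CS} to graphs with nontrivial $2$-edge-cuts and has a different proof.

The natural next question is how many edges have to be deleted in (a). From a census up to order $24$, Chen and Shan~\cite[Conjecture~1.2]{CS} conjectured that a nontrivial $3$-critical graph not produced by their three operations has exactly three vertices of degree $2$ if its order is odd, and exactly four if its order is even. At most two independent edges would then be deleted. Both halves of this conjecture are false.

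\begin{thm}\label{thm:many}
For every $t\ge5$ there is a cyclically $4$-edge-connected nontrivial $3$-critical graph with exactly $t$ vertices of degree $2$ that is not obtained from smaller $3$-critical graphs by a vertex-blowup, a Haj\'os-join or a Meredith-type extension. Its order is $7t$ if $t$ is odd and $7t+22$ if $t$ is even.
\end{thm}

So a graph $G_0$ of order $n$ can require the deletion of $n/14-O(1)$ edges. This is the right order of magnitude. Cranston and Rabern~\cite{CR} proved that every $3$-critical graph other than $P^*$ has average degree at least $46/17$, so at most $5n/34$ independent edges are ever deleted.

One might also hope to replace the criticality of $G_0$ in (a) by a condition that is easy to check. Our next result rules this out unless $\mathrm{NP}=\mathrm{coNP}$. The class DP consists of the intersections of a language in NP with a language in coNP. A DP-complete problem lies in neither of these two classes unless they coincide.

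\begin{thm}\label{thm:DP}
It is DP-complete to decide whether a graph is $3$-critical. It is also DP-complete to decide whether a graph satisfies condition (a) of Theorem~\ref{thm:main}.
\end{thm}

Theorems~\ref{thm:many} and~\ref{thm:DP} use the seven-vertex block of Loupekine's snarks~\cite{Isaacs}, which is also Holyer's inverter~\cite{Holyer}. It is classical that an odd ring of these blocks is not colorable. Our graphs of even order elaborate on Goldberg's graph of order $22$, and our reduction follows Holyer's idea of encoding a truth value by whether two edges have the same color.

Finally, Chen and Shan~\cite[Conjecture~1.3]{CS} conjectured that $P^*$ is a minor of every nontrivial $3$-critical graph. They observed that this would imply Gr\"otzsch's conjecture (see~\cite{Seymour}), which says that a $2$-connected planar subcubic graph is colorable whenever its number of vertices of degree $2$ is different from one. We prove the converse implication.

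\begin{thm}\label{thm:minor}
Every nontrivial $3$-critical graph has a minor that is either $P^*$ or a planar nontrivial $3$-critical graph. Consequently, \cite[Conjecture~1.3]{CS} is equivalent to Gr\"otzsch's conjecture.
\end{thm}

We do not settle Gr\"otzsch's conjecture itself. Its case of three vertices of degree $2$ follows from the recent computer-assisted theorem on apex cubic graphs~\cite{apex}, which we do not use.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains preliminaries and the basic properties of expansions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorems~\ref{thm:many} and~\ref{thm:DP} in Section~\ref{sec:blocks}, and Theorem~\ref{thm:minor} in Section~\ref{sec:minor}.

\paragraph{Conventions and notation.}
Graphs are finite and simple. Multigraphs may have parallel edges but no loops. A \emph{$2$-vertex} is a vertex of degree $2$.

\section{Preliminaries and properties of expansions}\label{sec:prelim}

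\subsection{Preliminaries}

Let $G$ be a subcubic multigraph and $X\subseteq V(G)$. Write $\overline X=V(G)\setminus X$, and let $e(X,Y)$ count the edges between disjoint sets $X$ and $Y$. The edges between $X$ and $\overline X$ form an \emph{edge-cut} with \emph{shores} $X$ and $\overline X$, and its size is denoted by $d(X)$. Let $t(X)$ be the number of $2$-vertices of $G$ in $X$, and put $t(G)=t(V(G))$. The deficiency of $G[X]$ is
\[
\df(X)=3|X|-2|E(G[X])|\equiv |X| \pmod 2 .
\]
If $G$ has minimum degree at least $2$, then $\df(X)=d(X)+t(X)$. Note that $G$ has an overfull subgraph if and only if some set has deficiency $1$. We use the standard relations
\begin{align}
d(X\cap Y)+d(X\cup Y)&\le d(X)+d(Y),\label{eq:sub}\\
d(X\setminus Y)+d(Y\setminus X)&=d(X)+d(Y)-2e(X\cap Y,\overline{X\cup Y}).\label{eq:posi}
\end{align}
They also hold with $\df$ in place of $d$, if dangling edges are regarded as going to $\overline{X\cup Y}$.

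The following facts go back to Vizing and Jakobsen~\cite{Jakobsen}; see \cite[Lemma~2.3]{CS}.

\begin{lem}\label{lem:basic}
A $3$-critical graph $G$ is $2$-connected, and its $2$-vertices are pairwise at distance at least $3$. If $G$ is trivial then $t(G)=1$, and if $G$ is nontrivial then $t(G)\ge3$.
\end{lem}

Each color class meets every vertex exactly once, which gives the usual Parity Lemma.

\begin{lem}[Parity Lemma]\label{lem:parity}
In a coloring of a subcubic graph $H$ together with its dangling edges, the number of dangling edges of each color is congruent to $|V(H)|$ modulo $2$. In particular, if $H$ has deficiency $3$, then its dangling edges receive three different colors.
\end{lem}

\subsection{Properties of expansions}

That criticality passes from $G$ to $G_0$ in the next lemma is due to Gr\"unewald and Steffen~\cite{GS}. For Meredith-type extensions, compare \cite[Theorems~2.9 and~2.11]{CS}.

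\begin{lem}\label{lem:expansion}
An expansion $G$ of $G_0$ is $3$-critical if and only if $G_0$ is $3$-critical and every $H_v$ fits.
\end{lem}

\begin{proof}
Either side implies that every $H_v$ is colorable, so assume this. By Lemma~\ref{lem:parity} and permutation of colors, an assignment of colors to the three edges at $v$ extends to $H_v$ exactly when the three colors are different. Thus $H_v$ imposes the same constraint as the vertex $v$.

It follows that $G$ is colorable if and only if $G_0$ is. The same holds for $G-e$ and $G_0-e$ when $e\in E(G_0)$, as we see by cutting $e$ into two dangling edges. For $e\in E(H_v)$, the graph $G-e$ is colorable if and only if some assignment to the three edges at $v$ extends both to $H_v-e$ and to $G_0-v$. Finally, $G$ is connected if and only if $G_0$ is.
\end{proof}

Let $G$ be a $2$-edge-connected subcubic multigraph with $t(G)\ge3$. Call a set $X\ne V(G)$ \emph{tight} if $\df(X)=3$, and call $G$ \emph{prime} if every tight set is a single vertex. Every nonempty set has deficiency at least $2$, so every set of odd size has deficiency at least $3$. A tight set $X$ therefore induces a connected subgraph, and $t(X)\le1$ because $d(X)\ge2$. Contracting $X$ preserves $2$-edge-connectivity, the number $t(G)$, and the deficiency of every set that contains or avoids $X$.

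The proof of part (1) below follows Lov\'asz's proof that tight cut decompositions are unique~\cite{LovaszMatching}.

\begin{lem}\label{lem:prime}
Let $G$ be a $2$-edge-connected subcubic multigraph with $t(G)\ge3$.
\begin{enumerate}[(1)]
\item All prime multigraphs obtained from $G$ by repeatedly contracting tight sets are isomorphic.
\item If $G$ is prime, then $G$ is simple and
\begin{equation}\label{eq:star}
d(X)+t(X)\ge4\qquad\text{whenever }1<|X|<|V(G)|.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction on the order, it suffices to show that for tight sets $X$ and $Y$, the multigraphs $G/X$ and $G/Y$ can be further contracted along tight sets to isomorphic multigraphs. Note that $X\cup Y\ne V(G)$, since $t(X\cup Y)\le2$. If $X$ and $Y$ are disjoint, contract both. If $|X\cap Y|$ is odd, then so is $|X\cup Y|$, and \eqref{eq:sub} shows that $X\cup Y$ is tight; contract it.

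Otherwise $X\setminus Y$ and $Y\setminus X$ have odd size. By \eqref{eq:posi} both are tight, and no edge, dangling or not, goes from $X\cap Y$ to the outside of $X\cup Y$. Contract either $X$ and $Y\setminus X$, or $X\setminus Y$ and $Y$. In both cases $X\cup Y$ becomes two vertices with the same edges to the outside, and all their other edges join them to each other. So the two results are isomorphic.

(2) A set violating \eqref{eq:star} is not tight, so it has $d(X)=2$ and $t(X)=0$. Adding a neighbor of $X$ gives a set of odd size and deficiency at most $3$. This set contains at most one $2$-vertex, so it is not $V(G)$. It is therefore tight, a contradiction. The ends of two parallel edges would violate \eqref{eq:star}, so $G$ is simple.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The snark comes from the following lemma, which involves no colorings. Its proof is given in Subsection~\ref{ss:completion}.

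\begin{lem}\label{lem:completion}
Let $G$ be a $2$-edge-connected subcubic graph that satisfies \eqref{eq:star} and has $t\ge3$ vertices of degree $2$, pairwise at distance at least $3$. Then $G$ can be extended to a cubic graph in which every edge-cut with at most three edges has a shore of at most one vertex, by adding independent edges and, if $t$ is odd, one vertex of degree $3$.
\end{lem}

\begin{prop}\label{prop:snark}
A $3$-critical graph satisfies condition (a) of Theorem~\ref{thm:main} if and only if it is nontrivial and prime.
\end{prop}

\begin{proof}
Let $G$ be $3$-critical, nontrivial and prime. By Lemmas~\ref{lem:basic} and~\ref{lem:prime}(2), we may apply Lemma~\ref{lem:completion}. The resulting cubic graph has more than four vertices, so the condition on its cuts makes it triangle-free and cyclically $4$-edge-connected. It contains $G$, so it is a snark.

Conversely, let $G$ be obtained from a snark $S$ as in (a). Either $t(G)$ is even, or the three neighbors of the deleted vertex are $2$-vertices of $G$. So $G$ is nontrivial by Lemma~\ref{lem:basic}. Suppose that $X$ is tight in $G$ and $|X|>1$. At most three edges of $S$ leave $X$, so one shore of this cut of $S$ is acyclic. In a cubic graph, at least $s+2$ edges leave an acyclic set of $s\ge1$ vertices. Hence $V(S)\setminus X$ is a single vertex. But then $t(X)\ge t(G)-1\ge2$, which is impossible for a tight set.
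\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a nontrivial $3$-critical graph. Contract tight sets until a prime multigraph $G_0$ is reached. It is simple by Lemma~\ref{lem:prime}(2). Each of its vertices comes from a tight set of $G$, so $G$ is an expansion of $G_0$. By Lemma~\ref{lem:expansion}, $G_0$ is $3$-critical and (b) holds. As $t(G_0)=t(G)\ge3$, Proposition~\ref{prop:snark} gives (a).

Conversely, let $G$ be an expansion of $G_0$ satisfying (a) and (b). Then $G$ is $3$-critical by Lemma~\ref{lem:expansion}. By Proposition~\ref{prop:snark}, $G_0$ is nontrivial and prime. Hence $t(G)=t(G_0)\ge3$, and $G$ is nontrivial. The sets $V(H_v)$ are tight in $G$, so $G_0$ is unique by Lemma~\ref{lem:prime}(1).
\end{proof}

Theorem~\ref{thm:CS} is contained in this result. Indeed, if $G\neq G_0$, then $G$ has a tight set $X$ with $|X|>1$. Since $(d(X),t(X))$ is $(2,1)$ or $(3,0)$, one of the three reduction cases at the start of the proof of \cite[Theorem~1.1]{CS} applies to $G$.

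\subsection{Proof of Lemma~\ref{lem:completion}}\label{ss:completion}

We add one edge at a time, in the manner of Lov\'asz's splitting-off theorem~\cite[Problem~6.53]{LovaszBook}. Call a set $Y\subseteq V(G)$ \emph{dangerous} if
\[
t(Y)\ge2,\qquad t(\overline Y)\ge2,\qquad d(Y)+t(Y)\le5 .
\]
Then $(d(Y),t(Y))$ is $(2,2)$, $(2,3)$ or $(3,2)$. A pair of $2$-vertices is \emph{good} if no dangerous set contains it.

\medskip
\noindent\textbf{Step 1: It suffices to find a good pair when $t\ge4$.}
We use induction on $t$. If $t=3$, join a new vertex to the three $2$-vertices. An edge-cut with at least two vertices on each shore has a shore $X\subsetneq V(G)$, and its size is $d(X)+t(X)\ge4$.

Let $t=4$, let $\{a,b\}$ be good, and let $c,c'$ be the other $2$-vertices. Add the edges $ab$ and $cc'$. Consider an edge-cut with at least two vertices on each shore, and choose its shore $X$ with $t(X)\le2$. If $X$ contains neither $\{a,b\}$ nor $\{c,c'\}$, the cut has size $d(X)+t(X)\ge4$. Otherwise one shore contains $a,b$ and the other contains $c,c'$. The former is not dangerous, so $d(X)\ge4$.

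Let $t\ge5$ and let $\{a,b\}$ be good. Adding $ab$ lowers $d(X)+t(X)$ by $2$ if $a,b\in X$, and leaves it unchanged otherwise. A set $X\ne V(G)$ containing $a$ and $b$ has $d(X)+t(X)\ge6$ in $G$. This holds because $X$ is not dangerous if $t(\overline X)\ge2$, and because $t(X)\ge4$ otherwise. So $G+ab$ satisfies \eqref{eq:star}. Its $2$-vertices are still pairwise at distance at least $3$, and induction applies.

\medskip
From now on let $t\ge4$. A $2$-vertex $a\in X$ is \emph{inner} in $X$ if both its neighbors lie in $X$. If $a$ is not inner, then $d(X\setminus\{a\})\le d(X)$. We need two facts about nonempty sets $X\ne V(G)$.
\begin{enumerate}
\item[(F1)] If $d(X)=2$ and $t(X)\le1$, then $X$ is a single $2$-vertex.
\item[(F2)] If $d(X)\le3$ and $t(X)=2$, then $X$ has an inner $2$-vertex.
\end{enumerate}
The first is immediate from \eqref{eq:star}. If the second fails, then removing both $2$-vertices from $X$ leaves at most one vertex, again by \eqref{eq:star}. By the distance condition, one of the two $2$-vertices then has no neighbor in $X$. This gives $d(X)\ge2+2$, a contradiction.

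\medskip
\noindent\textbf{Step 2: A good pair exists if some $2$-edge-cut has at least two $2$-vertices on each shore.}
Inside the two shores choose sets $X_1$ and $X_2$ that are minimal subject to $d(X_i)=2$ and $t(X_i)\ge2$. Every $2$-vertex $a\in X_i$ is inner. Otherwise $d(X_i\setminus\{a\})=2$, so by minimality and (F1) the set $X_i$ consists of two $2$-vertices, which gives $d(X_i)=4$.

Choose $2$-vertices $a_i\in X_i$, and suppose that a dangerous set $Y$ contains both. Since $t(Y)\le3$, there is an index $i$ such that $a_i$ is the only $2$-vertex of $X_i\cap Y$. Put $A=X_i\cap Y$ and $B=X_i\setminus Y$. The sets $A$, $B$ and $Y\setminus X_i$ are nonempty. We also have $X_i\cup Y\ne V(G)$. If $t(Y)=2$, this is because $X_{3-i}\not\subseteq Y$. If $t(Y)=3$, then $d(\overline Y)=2$, and $\overline Y\subseteq X_i\setminus\{a_i\}$ would contradict the minimality of $X_i$. Now \eqref{eq:sub} and \eqref{eq:posi} give
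\[
d(A)\le d(Y),\qquad d(B)+d(Y\setminus X_i)\le 2+d(Y).
\]
So $d(A),d(B)\in\{2,3\}$. They are equal, because $d(A)+d(B)=2+2e(A,B)$.

If both are $2$, then $A=\{a_i\}$ by (F1) and $e(A,B)=1$, although $a_i$ is inner in $X_i$. So both are $3$. This forces $d(Y)=3$, $t(Y)=2$ and $d(Y\setminus X_i)=2$, and (F1) gives $Y\setminus X_i=\{a_{3-i}\}$. As $t(Y)=2$, the argument applies to both indices. Hence $Y=\{a_1,a_2\}$ and $d(Y)=4$, a contradiction. Thus $\{a_1,a_2\}$ is good.

\medskip
\noindent\textbf{Step 3: A good pair exists if there is no such cut.}
By (F1), every $2$-edge-cut now has a single $2$-vertex as a shore. Hence every dangerous set $Y$ has $d(Y)=3$ and $t(Y)=2$. Take three $2$-vertices $a_1,a_2,a_3$, and suppose that no pair of them is good. For $\{i,j,k\}=\{1,2,3\}$ let $Y_i$ be a dangerous set containing $a_j$ and $a_k$. Partition $V(G)$ into the eight sets
\[
A_i=(Y_j\cap Y_k)\setminus Y_i,\quad B_i=Y_i\setminus(Y_j\cup Y_k),\quad
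A_0=\overline{Y_1\cup Y_2\cup Y_3},\quad B_0=Y_1\cap Y_2\cap Y_3 .
\]
Then $a_i\in A_i$, and all other $2$-vertices lie in $A_0$. Let $s$ be the number of edges that join two different sets $B_i$, or join $A_i$ to $B_i$ for some $i\in\{0,1,2,3\}$. Counting how many of the three cuts contain each edge gives
\[
9=d(Y_1)+d(Y_2)+d(Y_3)=\sum_{i=0}^3d(A_i)+2s .
\]
Each $d(A_i)$ is at least $2$. So $s=0$, one of the $A_i$ has $d(A_i)=3$, and the other three are single $2$-vertices. We may assume that $d(A_0)=3$. Indeed, otherwise $t=4$ and the sets $\overline{Y_i}$ are dangerous too, so the four $2$-vertices play symmetric roles. Thus $A_i=\{a_i\}$ for $i=1,2,3$.

Suppose that $B_0\ne\emptyset$. Since $s=0$, all edges leaving $B_0$ end in $\{a_1,a_2,a_3\}$. By the distance condition $|B_0|>1$, so $d(B_0)\ge4$ by \eqref{eq:star}. Then $d(B_0\cup\{a_1,a_2,a_3\})=6-d(B_0)\le2$. The complement of this set is therefore a single $2$-vertex, which contradicts $d(A_0)=3$.

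Hence $B_0=\emptyset$ and $Y_i=B_i\cup\{a_j,a_k\}$. By (F2), $|B_i|\ge2$, so $d(B_i)\ge4$ for $i=1,2,3$. Since $s=0$, we get $12\le\sum_i d(B_i)\le\sum_i d(A_i)=9$. This contradiction completes the proof. \qed

\section{Critical graphs built from blocks}\label{sec:blocks}

\subsection{Blocks and chains}

A \emph{block} consists of a hexagon $h_1h_2\dots h_6$ and a vertex $r$ adjacent to $h_3$ and $h_6$. Its dangling edges at $h_1,h_4$ form the \emph{left link}, those at $h_2,h_5$ form the \emph{right link}, and the one at $r$ is the \emph{stem}. With indices modulo $6$, the rotation $h_i\mapsto h_{i+3}$ preserves both links, and the reflection $h_i\mapsto h_{3-i}$ exchanges them. A colored link is \emph{equal} if its two edges have the same color, and \emph{unequal} otherwise. Part (1) of the next lemma is well known~\cite{Isaacs,Holyer}.

\begin{lem}\label{lem:block}
\begin{enumerate}[(1)]
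\item An assignment of colors to the five dangling edges extends to the block if and only if one link is equal, the other is unequal, and the stem has the color missing from the unequal link.
\item Let $e$ be an edge of the block or of one of its links. For each type below, colors can be assigned to all edges, dangling ones included, so that every conflict involves $e$.
\begin{enumerate}[(i)]
\item Both links are equal.
\item Both links are unequal.
\item A prescribed link not containing $e$ is equal, the other link is unequal, and the stem has a color that occurs on the unequal link.
\end{enumerate}
\item The block is $2$-connected, and each nonempty set $X$ of its vertices has $\df(X)\ge\min\{|X|+2,5\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following two colorings.
\[
\begin{array}{c|c|cccccc|cc|c|c}
&\text{link at }h_1,h_4&h_1h_2&h_2h_3&h_3h_4&h_4h_5&h_5h_6&h_6h_1&rh_3&rh_6&\text{link at }h_2,h_5&\text{stem}\\\hline
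\varphi_1&1,1&2&1&2&3&1&3&3&2&3,2&1\\
\varphi_2&1,1&2&1&2&3&2&3&3&1&3,1&2
\end{array}
\]

(1) Joining the two edges of each link to a new vertex gives $P^*$, which is not colorable. So some link is equal. By Lemma~\ref{lem:parity}, the other three dangling edges then have different colors. Up to symmetry and permutation of colors, there are two such assignments, and $\varphi_1$ and $\varphi_2$ realize them.

(2) Take a two-colored path that starts with a dangling edge $f$ and ends with $e$, where possibly $e=f$. Swapping its two colors creates conflicts only with $e$, and in each case below it changes no dangling edge other than $f$.

For (i) and (ii), by symmetry it suffices to treat one link edge and the edges $h_1h_2$, $h_1h_6$, $h_6r$. For (i), use $\varphi_1$ and the path in colors $2,3$ that starts with the dangling edge at $h_2$ and follows $h_2h_1h_6r$. For (ii), use $\varphi_2$ and start with the dangling edge at $h_1$. Follow $h_1h_2$ in colors $1,2$, or $h_1h_6r$ in colors $1,3$.

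For (iii), we may assume that the left link is prescribed. In $\varphi_2$, the path in colors $2,3$ that starts with the stem and follows $rh_3h_4h_5h_6$ contains every edge of the block up to rotation. If $e$ is in the right link, we may assume that it is at $h_2$, and we recolor it with $2$ in $\varphi_2$.

(3) The block is a theta graph of girth $5$. If $X$ induces a forest, then $\df(X)\ge|X|+2$. If it induces exactly one cycle, then $\df(X)\ge|X|\ge5$. Otherwise $X$ is the whole block, and $\df(X)=5$.
\end{proof}

A \emph{chain} is a sequence of blocks in which the right link of each block is identified with the left link of the next. A \emph{ring} is the cyclic version. By Lemma~\ref{lem:block}(1), equal and unequal links alternate in every coloring, and two blocks that share an unequal link have stems of the same color.

We construct colorings as follows. Declare each link to be equal or unequal, so that each block has one link of each kind. We allow one exception, a \emph{defective} block, which has a specified edge $e$ and is of type (i), (ii) or (iii). A \emph{segment} is a maximal sequence of blocks joined by unequal links, so it has at most three blocks.

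By Lemma~\ref{lem:block}, each segment can be colored separately, starting from the defective block if it is present. We may then permute the colors in each segment independently. Finally, give each equal link the color it has in the defective block if it belongs to that block, and any color otherwise. By Lemma~\ref{lem:block}(1), a nondefective block accepts any color on its equal link without changing its other three dangling edges. We obtain an assignment in which all conflicts involve $e$, and we have the following freedom.
\begin{enumerate}
\item[(P)] In each segment we may prescribe the color of one stem, or the two colors of one unequal link. We may also prescribe the color of every equal link that does not belong to the defective block.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:many}}

\noindent\textbf{Step 1: Odd $t$.}
Let $R_t$ be a ring of $t$ blocks whose stems are left dangling. It has $7t$ vertices, $t$ of which are $2$-vertices. The links cannot alternate, so $R_t$ is not colorable. Given an edge $e$, make a block that contains $e$, or has $e$ in a link, defective of type (i). The other $t-1$ blocks form segments of two blocks each. So $R_t-e$ is colorable, and $R_t$ is $3$-critical.

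\medskip
\noindent\textbf{Step 2: Even $t$.}
Write $t=p+q-2$ with $p,q\ge4$ even. Take a chain $B_{-p},\dots,B_q$. Let $s_j$ be the stem of $B_j$, and let $L_{j-1}$ and $L_j$ be its left and right links. Write $L_q=\{x,x'\}$ and $L_{-p-1}=\{y,y'\}$. Attach $x$, $y$ and $s_0$ to a new vertex $w$. Identify $x'$ with $s_{-1}$ and $y'$ with $s_1$. The other $t$ stems are left dangling. The resulting graph $R_t$ has $7(p+q+1)+1=7t+22$ vertices, $t$ of which are $2$-vertices.

Suppose that $R_t$ has a coloring. If $L_{-1}$ is unequal, then $L_q$ is equal, so $s_0$, $s_{-1}=x'$ and $x$ have the same color. Otherwise $L_0$ is unequal and $L_{-p-1}$ is equal, so $s_0$, $s_1=y'$ and $y$ have the same color. Either way there is a conflict at $w$.

We now color $R_t-e$ using (P). By symmetry, we may assume that $e=s_0$, or that $e$ lies in $B_j$ or in one of its links for some $j\ge0$.
\begin{itemize}
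\item Let $e=s_0$. Declare $L_i$ unequal exactly when $i$ is odd. Then $L_q$ is equal, and $B_{-p}$, $B_0$, $B_1$ lie in different segments. Give $s_0$, $s_{-1}=x'$ and $x$ color $1$, give $y$ color $2$, and give $y'=s_1$ color $3$.
\item Let $j=0$. Declare $L_i$ unequal exactly when $i$ is negative and even, or positive and odd. Then $B_0$ is defective of type (i), both end links are equal, and $B_{-1}$, $B_0$, $B_1$ lie in different segments. Give $s_0$ color $1$, give $s_{-1}=x'$ and $x$ color $2$, and give $s_1=y'$ and $y$ color $3$.
\item Let $j\ge1$. Declare $L_i$ unequal exactly when $i<j$ is odd or $i\ge j$ is even. Then $B_j$ is defective of type (i) or (ii), and $L_{-1}$ and both end links are unequal. The links $L_{-p}$ and $L_0$ and at least one of $L_2,L_3$ are equal. Hence $B_{-p}$, $B_0$, $B_1$, $B_q$ lie in four different segments. Give $s_0$, $s_{-1}=x'$ and $s_1=y'$ color $1$, give $x$ color $2$, and give $y$ color $3$.
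\end{itemize}
In each case we obtain a coloring of $R_t-e$. So $R_t$ is $3$-critical.

\medskip
\noindent\textbf{Step 3: Every edge-cut of $R_t$ with at most three edges has a shore of at most two vertices.}
A block that meets both shores contains at least two edges of the cut. So at most one block is split in this way.

Suppose first that no block is split. If all blocks lie in one shore, then the other shore is contained in $\{w\}$. Otherwise the cut contains a link between two consecutive blocks. In a ring it contains a second link, which is impossible. For even $t$ it contains exactly one such link $L_i$, so it separates $B_{-p}$ from $B_q$ and contains $x$ or $y$. It also contains $x'$ if $i\ge-1$, and $y'$ if $i\le0$. This makes at least four edges, a contradiction.

Suppose now that a block $B$ is split. At most one edge of the cut is not inside $B$, so consecutive blocks other than $B$ lie in the same shore. For even $t$, if there are blocks on both sides of $B$, then the two parts of the chain are joined by the path $xy$ through $w$ and also by $x'$ or $y'$. Moreover, $w$ has at least two neighbors outside $B$. Thus, for either parity, all vertices outside $B$ lie in one shore. The other shore $X$ lies in $B$, so $t(X)\le1$ and $\df(X)\le4$. By Lemma~\ref{lem:block}(3), $|X|\le2$.

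\medskip
By Step~3, $R_t$ is cyclically $4$-edge-connected, and by Lemma~\ref{lem:basic} it is nontrivial. Every $3$-critical graph has at least five vertices. So each of the three operations, applied to $3$-critical graphs, creates an edge-cut with at most three edges and at least three vertices on each shore. The shore is the inserted graph or, for a Haj\'os-join, the set $V(G_2)\setminus\{u_2\}$. Hence none of the operations produces $R_t$. \qed

\subsection{Proof of Theorem~\ref{thm:DP}}

Non-colorability is in coNP, and colorability of all the graphs $G-e$ is in NP. Primeness can be tested in polynomial time by examining all sets of at most three edges. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:snark}, both problems are therefore in DP.

A formula in conjunctive normal form is \emph{minimally unsatisfiable} if it is unsatisfiable but becomes satisfiable when any clause is removed. Papadimitriou and Wolfe~\cite{PW} proved that recognizing such formulas is DP-complete. Let $\Phi$ be a formula with at least one clause. We may assume that no clause is empty or contains a variable twice, and that every variable occurs with both signs. Indeed, repeated literals can be removed, and the other excluded instances are trivial to decide.

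\medskip
\noindent\textbf{Step 1: The graph $G_\Phi$.}
For each variable take a chain containing one \emph{port} for each occurrence of the variable. A port is a pair of consecutive blocks, and the link between them is its \emph{middle link}. The ports of the positive occurrences come first. Consecutive ports are separated by two \emph{spacer} blocks, except that three spacers separate the last positive port from the first negative one. The chain begins and ends with a port.

For each clause $C$ with $k$ literals take a new vertex $v_C$ and edges $f_0,\dots,f_k$. The edges $f_{i-1}$ and $f_i$ are the two stems of the port of the $i$th literal of $C$, and $f_0$ and $f_k$ end at $v_C$. The stems of the spacers and the end links of the chains are left dangling. This defines $G_\Phi$ in polynomial time.

Call a port \emph{closed} if its middle link is unequal, and \emph{open} otherwise. When the links of a chain alternate, either exactly its positive ports or exactly its negative ports are closed. We read these two patterns as the values false and true, so that a port is open exactly when its literal is true.

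\medskip
\noindent\textbf{Step 2: If $G_\Phi$ is $3$-critical, then $\Phi$ is minimally unsatisfiable.}
In a coloring, the stems of a closed port have the same color. Since $f_0$ and $f_k$ have different colors, every clause has an open port. So a coloring of $G_\Phi$ yields a satisfying assignment. In the same way, a coloring of $G_\Phi-f_0$ yields an assignment that satisfies all clauses other than $C$.

Conversely, take the link pattern given by a satisfying assignment. In each clause choose an open port. Give color $1$ to the edges $f_i$ before it, and color $2$ to those after it. No segment meets two ports, and the two blocks of an open port lie in different segments. So by (P) this extends to a coloring of $G_\Phi$. Thus $G_\Phi$ is colorable if and only if $\Phi$ is satisfiable, and the claim follows.

\medskip
\noindent\textbf{Step 3: If $\Phi$ is minimally unsatisfiable, then $G_\Phi$ is $3$-critical.}
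By Step~2, $G_\Phi$ is not colorable. For each clause $C$, let $\alpha_C$ be the link pattern of an assignment that falsifies only $C$. We color $G_\Phi-e$ for every edge $e$, treating each clause that has an open port as in Step~2.
\begin{itemize}
\item Let $e$ be one of the edges $f_i$ of a clause $C$. Use $\alpha_C$. Cut $e$ into two dangling edges, and use color $1$ before the cut and color $2$ after it.
\item Let $e$ lie in a block or in the middle link of a port of a clause $C$. Use $\alpha_C$, and make the relevant block of the port defective of type (iii), with the middle link unequal. The two stems of this port now have different colors, so the port can be used in place of an open one.
\item Otherwise $e$ lies in a spacer $B$ or in one of its links. On one side of $B$, all ports of the chain have the same sign. Let $C$ be the clause of one of them. In $\alpha_C$ all these ports are closed. Exchange equal and unequal on all links on that side of $B$. Then $B$ is defective of type (i) or (ii), these ports become open, and no other port changes. Now every clause has an open port. Since a segment has at most three blocks, it still meets at most one port, so (P) applies.
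\end{itemize}
As every edge is critical and no vertex is isolated, $G_\Phi$ is connected. Hence it is $3$-critical.

\medskip
\noindent\textbf{Step 4: If $G_\Phi$ is $3$-critical, then it satisfies (a).}
Clearly $t(G_\Phi)\ge3$, so by Proposition~\ref{prop:snark} it suffices to show that $G_\Phi$ is prime. Let $X$ be tight with $|X|>1$. As before, $X$ splits at most one block.

Suppose that $X$ contains a whole block, and take a maximal run of consecutive blocks contained in $X$. Each end of the run contributes $2$ to $\df(X)$, through a dangling link, a link in the cut, or an adjacent split block. So $\df(X)\ge4$, a contradiction.

Hence $X$ consists of part of at most one block, together with some vertices $v_C$. These vertices are pairwise nonadjacent, and each has at most one neighbor in the block. So each of them raises the deficiency by at least $1$. By Lemma~\ref{lem:block}(3), again $\df(X)\ge4$, a contradiction.

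Thus $\Phi\mapsto G_\Phi$ is a reduction to both problems. \qed

\section{Proof of Theorem~\ref{thm:minor}}\label{sec:minor}

The Wagner graph $V_8$ has vertex set $\mathbb Z_8$, \emph{rim} edges $r_i=\{i,i+1\}$, and \emph{spokes} $\{i,i+4\}$. We use the following theorem.

\begin{thm}[Maharry and Robertson~\cite{MR}]\label{thm:V8}
An internally $4$-connected graph containing no subdivision of $V_8$ is planar, or has at most seven vertices, or is the line graph of $K_{3,3}$, or has two vertices whose deletion leaves a cycle, or has four vertices that meet all edges.
\end{thm}

A cyclically $4$-edge-connected cubic graph of order at least $6$ is internally $4$-connected and triangle-free. For a cubic graph, every outcome of Theorem~\ref{thm:V8} other than planarity forces at most eight vertices. The triangle-free cubic graphs of order at most $8$ are $K_{3,3}$, the cube and $V_8$. Hence a nonplanar cyclically $4$-edge-connected cubic graph is $K_{3,3}$ or contains a subdivision of $V_8$. Recall also that $P^*$ is obtained from $K_{3,3}$ by subdividing each edge of a perfect matching once.

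\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Call a subcubic multigraph \emph{bad} if it is not colorable and has no vertex set of deficiency $1$. Nontrivial $3$-critical graphs are bad. More generally, so is every $2$-edge-connected subcubic multigraph $H$ that is not colorable and has $t(H)\ne1$. Let $G$ be a bad multigraph with no bad proper minor. It suffices for the first assertion to show that $G$ is a nontrivial $3$-critical graph that is planar or has a $P^*$ minor. By the choice of $G$,
\begin{enumerate}
\item[(M)] every $2$-edge-connected subcubic proper minor $H$ of $G$ with $t(H)\ne1$ is colorable.
\end{enumerate}

A subgraph of $G$ has no set of deficiency $1$, so every proper subgraph is colorable. It follows that $G$ is $2$-edge-connected. Suppose that $u$ and $v$ are joined by parallel edges. Then they have further neighbors $u'$ and $v'$, and $u'\ne v'$ because no set has deficiency $1$. Replacing $u$ and $v$ by an edge $u'v'$ contradicts (M). So $G$ is simple, and it is a nontrivial $3$-critical graph.

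\medskip
\noindent\textbf{Step 1: Every $2$-edge-cut of $G$ has a single vertex as a shore.}
Suppose not. Each shore is connected and can be colored together with the two cut edges. Since $G$ is not colorable, one shore $X$ always gives these edges the same color, and the other shore $Y$ always gives them different colors. Replacing $X$ by an edge, or $Y$ by a $2$-vertex, yields a $2$-edge-connected proper minor that is not colorable. By (M), $t(Y)=1$ and $t(X)=0$, contrary to $t(G)\ge3$.

Let $G^*$ be the cubic multigraph obtained by suppressing the $2$-vertices of $G$. It is $3$-edge-connected by Step~1, and it has at least six vertices by Lemma~\ref{lem:basic}. In particular, it is simple.

\medskip
\noindent\textbf{Step 2: Every $3$-edge-cut of $G^*$ has a single vertex as a shore.}
Suppose not. Since $G^*$ is $3$-edge-connected, the cut is a matching and both its shores induce $2$-connected graphs. Choose a corresponding cut $\{e_1,e_2,e_3\}$ of $G$, with shores $X$ and $Y$ named so that $t(Y)\ge2$.

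Let $Y_0=G/X$, and let $Y_k$ be $Y_0$ with $e_k$ subdivided, for $k=1,2,3$. Define $X_k$ in the same way from $G/Y$. All these graphs are $2$-edge-connected proper minors of $G$. To obtain $Y_k$, contract all of $X$ except the end of $e_k$, and delete a parallel edge if necessary.

By (M), $Y_0$ is colorable, so $Y$ has a coloring in which $e_1,e_2,e_3$ get three different colors. If $t(X)=0$, then so does $X$ by Lemma~\ref{lem:parity}, and $G$ is colorable. Hence $t(X)\ge1$. By (M), all $X_k$ and $Y_k$ with $k=1,2,3$ are then colorable.

In a coloring of $Y_k$, the edge $e_k$ at $Y$ has the same color as exactly one of the other two cut edges. This holds for each $k$. So at least two of the three pairs of cut edges occur as the only monochromatic pair in some coloring of $Y$. The same is true of $X$. Some pair therefore occurs for both shores, and after permuting colors we obtain a coloring of $G$, a contradiction.

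\medskip
\noindent\textbf{Step 3: $G$ has girth at least $5$.}
By Step~2, $G^*$ is triangle-free. So a cycle of $G$ of length less than $5$ is a $4$-cycle $v_1v_2v_3v_4$ that is also a cycle of $G^*$. Delete $v_1v_2$ and $v_3v_4$, and suppress $v_1,\dots,v_4$. The result is $2$-edge-connected, because every edge-cut of $G^*$ either has at least four edges or loses at most one of its three edges. It has $t(G)$ vertices of degree $2$, so it is colorable by (M).

Let $a$ be the color of the edge that replaced the path through $v_2v_3$, and $b$ that of the edge that replaced the path through $v_4v_1$. Use $a$ on the edges leaving the cycle at $v_2,v_3$, and $b$ on those leaving it at $v_4,v_1$. If $a=b$, color the cycle with the other two colors. If $a\ne b$, give $v_2v_3$ color $b$, give $v_4v_1$ color $a$, and use the third color on the other two edges. This colors $G$, a contradiction.

\medskip
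\noindent\textbf{Step 4: If $G$ is nonplanar, then it has a $P^*$ minor.}
If $G^*=K_{3,3}$, then by Lemma~\ref{lem:basic} the $2$-vertices of $G$ lie on the edges of a perfect matching, and $G=P^*$. Otherwise, by Step~2 and Theorem~\ref{thm:V8}, $G$ contains a subdivision of $V_8$. Call an edge of $V_8$ \emph{long} if it is subdivided, and suppose that $G$ has no $P^*$ minor.

Deleting the spoke $\{0,4\}$ leaves a subdivision of $K_{3,3}$ in which the edges $\{7,1\}$ and $\{3,5\}$ are subdivided. These two edges form a perfect matching with the spoke $\{2,6\}$. The edge $\{7,1\}$ also forms a perfect matching with $r_2$ and $r_5$. By rotation, no spoke is long, and $r_i$ and $r_{i+3}$ are never both long.

By Step~3, for each $i$ at least one of $r_i$ and $r_{i+4}$ is long. We may assume that $r_0$ is long. Then $r_3$ and $r_5$ are not long, so $r_7$ and $r_1$ are. Hence neither $r_2$ nor $r_6$ is long, a contradiction. This proves the first assertion of the theorem.

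\medskip
If Gr\"otzsch's conjecture holds, then by Lemma~\ref{lem:basic} no nontrivial $3$-critical graph is planar. So every such graph has a $P^*$ minor. Conversely, a counterexample to Gr\"otzsch's conjecture is bad, so it has a nontrivial $3$-critical minor. This minor is planar and therefore has no $P^*$ minor.
\end{proof}

\section*{Declaration of Use of AI Tools}

This paper was written by an AI system. None of the arguments given here relies on a computer calculation.

\end{document}
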